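# Timely Throughput of Wireless Networks with Arbitrary Deadlines: Approaching Capacity in Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Real-time packets arrive at random and carry different deadlines. In the framework of Hou, Borkar, and Kumar, the known ways of reaching capacity for such traffic take time exponential in the number of clients, even with a single Access Point (AP). We prove that capacity can be approached arbitrarily closely in polynomial time. For any fixed number of AP's, with any interference pattern, we give a polynomial-time approximation scheme for the optimal causal scheduling policy. Arrivals are independent with known probabilities. The number of clients, the release times, the deadlines, the weights, and the erasure probabilities are unrestricted, and no extra bandwidth or high-throughput limit is needed. For periodic traffic statistics we obtain a polynomial-time policy that supports a $1-\epsilon$ fraction of the entire capacity region. The proof reduces every instance to one with a constant number of state bits per time scale, and shows that a single small reserve of time-slots absorbs the rounding errors of all scales at once. We extend the results to multi-hop networks of fixed size whose usable links have success probabilities bounded below, and to arbitrarily many AP's of bounded density in the plane.

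**Index Terms:** Timely throughput, heterogeneous deadlines, capacity region, approximation scheme, multi-hop networks.

## I. Introduction

Video, voice, and control traffic increasingly share the same wireless infrastructure. In all of them a late packet is worthless, but their deadlines can differ by orders of magnitude. Hou, Borkar, and Kumar [1] measured the service of such traffic by its *timely throughput*, the rate of deliveries that meet their deadlines. They characterized the capacity region of one AP when all packets arrive at the start of a common frame and expire at its end.

Lashgari and Avestimehr [2] considered several AP's under the same synchronized traffic. They replaced each erasure channel by a deterministic delay, and proved that the resulting error is of the order of the square root of the capacity. Their approximation is therefore accurate when many packets are delivered per frame. They left two directions open: different deadlines for different clients, and multi-hop networks. Both lead to the same basic question: can an efficient scheduler come close to capacity when traffic is not synchronized?

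The difficulty is the size of the state. Without common frames, the scheduler must weigh all pending packets against each other and against future arrivals. The resulting Markov decision process (MDP) has exponentially many states. Averaging does not remove the problem, because a packet that has time for only a few transmissions does not behave like its mean.

We answer the question affirmatively, with two main results. First, for a fixed number of AP's and any fixed $\epsilon>0$, we compute in polynomial time a policy whose weighted timely throughput is at least $1-\epsilon$ times that of the best causal policy. Second, we support $1-\epsilon$ times any feasible vector of per-client timely throughputs, with polynomial computation per time-slot. To our knowledge both results are new even for one AP. We then extend them to multi-hop networks and to large planar deployments.

**Related Work:** The closest work is that of Deng, Wang, Chen, and Zhao [3]. They characterized the capacity region of one AP under general periodic traffic by a linear program of exponential size, and proposed low-complexity heuristics that perform well in simulation. Our model contains theirs.

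Efficient policies for general traffic have been proved to attain constant fractions of capacity. Kang et al. [4] analyzed largest-deficit-first. Tsanikidis and Ghaderi [5], [6] proved the fraction $1/2$ for max-weight scheduling, and fractions between $1/2$ and $1-1/e$ for randomized policies in collocated networks. Their policies handle unknown Markovian traffic, whereas we use known, independent arrivals.

For multi-hop networks, Singh and Kumar [7] solved the problem under average resource constraints, which is asymptotically optimal as link capacities grow. Tsanikidis and Ghaderi [8] obtained the fraction $1-\epsilon$ when every link carries $\Omega(\epsilon^{-2}\log(H/\epsilon))$ packets per slot, where $H$ bounds the route length. Our multi-hop result has unit capacities and hard interference constraints, but a fixed network size.

The optimal online policy can be PSPACE-hard to approximate in related problems [9]. Approximation schemes are known for stochastic knapsack with one slightly enlarged deadline [10], and for Bayesian selection under laminar constraints of constant depth [11]. We borrow the bundling of small items from [10], and our multi-hop proof follows [11] in coupling small exact dynamic programs through constraints in expectation. We also use the shifting technique [12], debt-based scheduling [1], and the standard device of simulated trials. The main new ingredient is Lemma 4, which handles an unbounded number of time scales.

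## II. Network Model and Problem Formulation

### A. Network Model and Notion of Timely Throughput

There are $N$ *links*, and a family $\mathcal A$ of sets of links that may be active together. The family is closed under subsets and contains all singletons. In a downlink, a link is simply an AP.

Time consists of slots $1,\dots,T$, and there are $n$ potential packets. Packet $j$ has a *window* of slots $W_j=[r_j,d_j]$, a weight $w_j>0$, and a success probability $p_{ej}\in[0,1]$ on each link $e$. It arrives at the start of slot $r_j$ with probability $q_j$, independently of the other packets. It is then *pending* until it is delivered or slot $d_j$ ends. Since $p_{ej}$ depends on $j$, every packet may belong to a different client.

**Definition 1.** In each slot, a *policy* chooses a set in $\mathcal A$ and assigns distinct pending packets to its links. An *attempt* of packet $j$ on link $e$ succeeds with probability $p_{ej}$, independently of everything else, and its outcome is known at the end of the slot. A policy may use the parameters, the past, and private randomness.

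### B. Main Problem

The *value* of a policy is the expected total weight that it delivers. Our problem is

$$\text{Main Problem:}\qquad C=\max_{\pi}\ \mathbb E_\pi\Big[\sum_j w_j\,\mathbf 1\{j\text{ is delivered}\}\Big].\tag{1}$$

All parameters are rational. The *size* of an instance is $T$ plus its encoding length. We write $\Delta=\max_j|W_j|$.

We also consider an infinite horizon, in which each packet belongs to one of $M$ clients and the pattern of potential packets repeats with period $P$. We assume that the potential packets of any given slot can be listed in polynomial time. The period is given in binary, so it may be exponentially large, as in [3]. The timely throughput of client $i$ is

$$\liminf_{t\to\infty}\frac1t\,\mathbb E[\text{number of deliveries to client } i\text{ by slot }t].$$

The *capacity region* $\mathcal C$ consists of the vectors $y\ge0$ for which some policy gives each client $i$ at least $y_i$.

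### C. Remarks on the Main Problem

The dynamic splitting model of [2] lets several AP's send the same packet in one slot. To include it, take one link for each nonempty set of AP's, and let $\mathcal A$ consist of the families of disjoint sets.

Some restriction on the network is necessary. If $N$ is unrestricted and $\mathcal A$ is given by a conflict graph, a single slot already encodes maximum independent set.

## III. Kernel Reduction and Statement of Main Results

### A. Kernel Reduction

We group packets by the length and position of their windows, and replace each group by a coarse version with a constant number of states. We call the resulting instance the *kernel*. Only a constant number of groups per time scale are relevant in any slot, so the MDP of the kernel has polynomial size.

Each replacement misplaces a small fraction of the slots at its own scale. There are about $\log\Delta$ scales, so we cannot pay for these errors separately. Instead, a misplaced transmission borrows a slot from a common reserve and returns the slot that it no longer uses. Borrowing and returning balance in expectation. Seen from a much longer scale they nearly cancel, so the same reserve can be used again.

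### B. Main Results

Let $S\le1+\log_2\Delta$ be the number of distinct values of $\lfloor\log_2|W_j|\rfloor$.

**Theorem 1.** *For every $N$ and $\epsilon>0$ there are a constant $c=c(N,\epsilon)$ and an algorithm with running time $2^{cS}\,\mathrm{poly}(\text{size})$ that outputs a randomized policy of value at least $(1-\epsilon)C$, and a number within a factor $1\pm\epsilon$ of $C$. The policy can be executed within the same time bound.*

Since $2^{cS}\le(2\Delta)^c$, this is a polynomial-time approximation scheme.

**Theorem 2.** *Fix $N$ and $\epsilon>0$. There is a policy that, given any rational $y\in\mathcal C$, provides every client $i$ with timely throughput at least $(1-\epsilon)y_i$. Its computation in slot $t$ is polynomial in the input length, $\Delta$, and $\log t$.*

**Remark 1.** The degree of the polynomial in Theorem 1 is absolute. In particular, for a bounded ratio between the longest and shortest windows, the running time is $f(N,\epsilon)\,\mathrm{poly}(\text{size})$.

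**Remark 2.** Our constants are very large. The theorems establish polynomial-time approximability, and we do not propose the algorithm for direct implementation.

## IV. Analysis of the Kernel (Proof of Theorem 1)

Let $1/\epsilon\ge10$ be an integer. It suffices to prove the guarantees with $O(\epsilon)$ in place of $\epsilon$. In this section, constants may depend on $N$ and $\epsilon$, but $O(\cdot)$ hides only absolute constants.

The *value* of an attempt of packet $j$ on link $e$ is $\rho_{ej}=w_jp_{ej}$. We never make attempts of value zero, and we delete packets that cannot be delivered. The *mass* of a set of packets is $\sum_j q_jw_j$.

For a set of packets with weights at most $s$, let $X$ be the total value of the attempts on it and $D$ the weight delivered from it. Then $D-X$ is the final value of a martingale, to which each attempt contributes conditional variance at most $w_j\rho_{ej}$. Hence

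$$\mathbb EX=\mathbb ED\le\text{mass},\qquad \mathbb E(X-D)^2\le s\,\mathbb EX.\tag{2}$$

In particular, the value of a policy is the expected total value of its attempts.

Our policies will simulate other policies. To *fake* an attempt is to report an outcome with the correct probability without transmitting. This leaves the law of the simulated run unchanged. An *imaginary* packet is one whose arrival is sampled privately at its release time and whose attempts are all faked. Using imaginary packets, any policy can be restricted to a subset of the packets without changing their delivery probabilities.

A *dyadic interval* has the form $[k2^i+1,(k+1)2^i]$. The *home* of packet $j$ is the leftmost longest dyadic interval in $W_j$. Its length $L_j$ satisfies $|W_j|<4L_j$. For a dyadic interval $I$, let $I^+$ be $I$ extended by $3|I|$ slots on each side. Every window with home $I$ contains $I$ and lies in $I^+$.

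The *class* of a packet is its vector $(\rho_{ej})_e$. Put $R=(N/\epsilon)^{2/\epsilon}$ and $\Lambda=(2+\log_{1+\epsilon}R)^N$. An instance is *normal* if:

- it has at most $\Lambda$ classes, and their nonzero entries lie in $[1/R,1]$;
- each $w_j$ is the minimum of $4L_j/\epsilon$ and a term of one fixed geometric progression with ratio $1+\epsilon$.

The following four lemmas are proved in Appendices A–D.

**Lemma 1.** *It suffices to prove Theorem 1 for normal instances.*

A *request* for a class $(\rho_e)_e$ is a link–slot pair $(e,t)$. Its value is $\rho_e$.

**Lemma 2.** *Consider packets of one class with weights at most $s$ and mass at least $\mu$, where $s\le\epsilon^3\mu/(30N)$. Fix a set of requests of total value $X$, at slots common to all their windows. Serve the requests of each slot with distinct pending packets, as long as at least $N$ are pending. The expected value served is at least $(1-2\epsilon)\min(X,\mu)$.*

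A policy is *$K$-buffered* on a set of packets if, whenever it holds more than $K$ pending packets of the set, it permanently discards one with the earliest deadline.

**Lemma 3.** *Let $\sigma>0$ and $K=N\lceil7N/(\epsilon\sigma)\rceil$, and suppose attempts have value at most $1$. Consider disjoint sets of packets. In each set, the packets have one class, one weight $w\ge\sigma L$, and windows inside one interval of $7L$ slots, where $L$ may depend on the set. Every policy can be made $K$-buffered on all these sets while keeping a fraction $1-\epsilon$ of its value.*

**Definition 2.** A *credit policy* has a collection of *accounts*. Account $g$ has a class $(\rho_e)_e$, a dyadic interval $I_g$, and a budget $b_g\ge\max_e\rho_e$. In a slot of $I_g^+$, the policy may leave a link $e$ of its active set empty and *deposit* it with $g$, provided $\rho_e>0$. The deposit adds $\rho_e$ to the policy's value. For a parameter $\eta$, we require the following.

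- **(a)** Account $g$ has its own random set of *spare* packets, which the policy never attempts. They are arrived packets of its class whose windows contain $I_g$. Given any history before $I_g^+$, each packet $j$ is in this set independently with a fixed probability $q'_j$. The set is known at the start of $I_g$.
- **(b)** Given any history before $I_g^+$, the expected value deposited with $g$ is at most $\min(b_g,\mu_g)$, where $\mu_g=\sum_jq'_j\min(w_j,b_g)$.
- **(c)** For every dyadic interval $I$, we have $\sum_{g:I_g=I}b_g\le\eta|I|$.

Here a history includes the policy's past private randomness.

**Lemma 4.** *Suppose nonzero class entries lie in $[1/R,1]$. For a sufficiently small constant $\eta\in(0,1)$, every credit policy yields an ordinary policy with at least $1-3\epsilon$ times its value. The conversion is efficient, given the expected number of deposits of each link with each account $g$, conditional on the history before $I_g^+$.*

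### A. Construction of the Kernel

Take $\eta$ from Lemma 4, and put $\lambda=\eta/(2\Lambda)$. Let $\gamma\le\epsilon\lambda/(70N)$ be a power of $1/2$. Choose a rational $\sigma>0$ so small that

$$\sigma\le\frac\gamma R,\qquad \sigma\le\frac{\epsilon^3\gamma^3}{60N},\qquad \frac{32\sqrt{7N\sigma}}{\gamma^2}\le\gamma,\qquad \Lambda\sigma\Big(2+\log_{1+\epsilon}\frac4{\epsilon\sigma}\Big)\le\frac\eta2.\tag{3}$$

Take $K$ from Lemma 3, and let $\gamma'\le\epsilon\sigma/K$ be a power of $1/2$.

Fix a class and a home $I$ of length $L$, and put $s=\sigma L$. Among the packets with this class and home, those of weight at most $s$ form one *small group*. The others form *large groups*, one for each weight. The kernel replaces each nonempty group as follows, keeping its class.

1. **Large group.** Round each deadline down to a multiple of $\max(1,\gamma'L)$. The windows still contain $I$.

2. **Light small group, of mass $\mu\le\lambda L$.** Replace it by one packet with window $I$, weight $\lambda L$, and arrival probability $\mu/(\lambda L)$.

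3. **Heavy small group, of mass above $\lambda L$.** Here $\gamma L\ge Rs\ge1$. Shrink each window to the union of the dyadic intervals of length $\gamma L$ that it contains. Packets with the same shrunken window form a *cell*, and there are at most $16\gamma^{-2}$ cells. Let $\mu_c$ be the mass of cell $c$, and let $\bar\mu_c=\min(\mu_c,7NL)$. Drop the cells with $\mu_c<\gamma^3L$. Replace each remaining cell by $k_c=\lfloor\bar\mu_c/s\rfloor$ packets with weight $s$, arrival probability $1$, and the cell's window.

New weights are at least the weights they replace, so the new success probabilities are at most $1$.

Let $V$ be the best value in the kernel among policies that are $K$-buffered on the large groups. We compute $V$ by backward induction. The state of a small group is its set of pending kernel packets. The state of a large group is a multiset of at most $K$ deadlines, chosen from at most $3/\gamma'+1$ values. Each group thus has a constant number of states.

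A slot lies in $I^+$ for at most seven dyadic intervals $I$ of each length. At most $2S$ lengths occur, and each home has a constant number of groups. The numbers of states and actions are therefore at most $2^{cS}$ for a constant $c$. Arrivals can be processed one packet at a time. This gives $V$ and an optimal Markov policy within the claimed time.

In both directions below, accounts correspond to groups and use their class and home. A small group has budget $\lambda L$, and a large group has budget $\sigma L$. Condition (c) follows from the choice of $\lambda$ and the last inequality in (3).

### B. Proof of $V\ge(1-O(\epsilon))C$

By Lemma 3, the original instance has a policy $\pi$ of value at least $(1-\epsilon)C$ that is $K$-buffered on the large groups. We build a credit policy for the kernel that simulates $\pi$, treating all original small packets as imaginary.

**Large groups.** If $\gamma'L\le1$, nothing was rounded, so we follow $\pi$ and open no account. Otherwise $\sigma L\ge1$, and we declare each arriving packet spare with probability $\epsilon$, without telling $\pi$.

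An attempt after the rounded deadline is faked, and its link is deposited. Other attempts on spare packets are faked and lost. All remaining attempts are made. This keeps a fraction $1-\epsilon$ of the expected value.

No packet of the group arrives after the start of $I$. Hence at most $K$ packets are attempted after their rounded deadlines, each for at most $\gamma'L$ slots. The conditional expected deposit is therefore at most

$$K\gamma'L\min\Big(1,\sum_jq_j\Big)\le\epsilon\sigma L\min\Big(1,\sum_jq_j\Big).$$

Since $\mu_g=\epsilon\sigma L\sum_jq_j$, condition (b) holds.

**Light groups.** Deposit the link of every attempt, and let the kernel packet be spare. By (2), the conditional expected deposit is at most $\mu=\mu_g\le b_g$.

**Heavy groups.** Declare $\lceil\epsilon k_c\rceil$ kernel packets of each retained cell spare. Over the retained cells,

$$\sum_c\bar\mu_c\ge(\lambda-16\gamma)L\ge\tfrac34\lambda L,\qquad k_cs\ge\tfrac23\bar\mu_c.$$

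Therefore $\mu_g\ge\epsilon\lambda L/2$.

Regard each attempt of $\pi$ on the group as a request, to be forwarded to a cell. Call cell $c$ *full* once the value forwarded to it reaches $\mu_c$. Forward each request to the earliest-deadline cell, dropped or retained, that is not full and whose window contains the slot. If there is no such cell, *reject* the request.

Let $X_c$ be the value of the attempts of $\pi$ on the original packets of cell $c$. The next lemma is proved in Appendix E.

**Lemma 5.** *In every run, the rejected value is at most $2N\gamma L+\sum_c(X_c-\mu_c)^+$.*

Deposit the requests that are rejected or forwarded to dropped cells. The latter have total value at most $16\gamma^{-2}(\gamma^3L+s)\le32\gamma L$.

If $\mu_c\ge7NL$, then $(X_c-\mu_c)^+=0$. Otherwise let $A_c$ and $D_c\le A_c$ be the arrived and delivered weights of the cell in the simulation. Since $\operatorname{Var}A_c\le s\mu_c$, (2) gives

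$$\mathbb E(X_c-\mu_c)^+\le\mathbb E|X_c-D_c|+\mathbb E|A_c-\mu_c|\le2\sqrt{s\mu_c}\le2\sqrt{7N\sigma}\,L.$$

These bounds hold given any history before $I^+$, because no packet of the group has yet been released. By Lemma 5 and (3), the conditional expected deposit is at most $(2N+33)\gamma L\le\epsilon\lambda L/2$. This proves (b).

The value forwarded to a retained cell is at most $\bar\mu_c+s$. Its nonspare kernel packets have mass at least

$$(1-\epsilon)\bar\mu_c-2s\ \ge\ (1-2\epsilon)(\bar\mu_c+s)\ \ge\ \gamma^3L/2.$$

Serve the forwarded requests with these packets as in Lemma 2. Their outcomes are not reported to $\pi$, so we may condition on the whole run of $\pi$. In expectation, at least a fraction $(1-2\epsilon)^2$ of the forwarded value is served.

The credit policy always uses a subset of the links chosen by $\pi$, and its value is at least $(1-O(\epsilon))C$. Applying Lemma 4 and then Lemma 3 in the kernel proves the claim.

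### C. Proof that $(1-O(\epsilon))V$ Is Efficiently Achievable

We simulate the optimal Markov policy of the kernel, treating the kernel packets of small groups as imaginary.

**Large groups.** Make the attempts unchanged.

**Light groups.** Deposit the link of every attempt, and let all arriving original packets be spare. Again (2) gives (b). The conditional expected numbers of deposits depend only on the state of the kernel, so backward induction computes them.

**Heavy groups.** Use the original packets of each retained cell to serve the attempts on its kernel packets, as in Lemma 2. Let $X$ be the value of those attempts, and put $\mu=k_cs\ge\gamma^3L/2$. The weight $D$ delivered in the simulation is at most $\mu$. Separating the cases $X-\mu\le\epsilon\mu$ and $X-\mu>\epsilon\mu$ gives

$$(X-\mu)^+\le\epsilon X+\frac{(X-D)^2}{\epsilon\mu}.$$

By (2) and $s\le\epsilon^2\mu$, we get $\mathbb E\min(X,\mu)\ge(1-2\epsilon)\mathbb EX$. Lemma 2, applied given the simulated run, shows that the expected value served is at least $(1-2\epsilon)^2\,\mathbb EX$.

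Lemma 4 now gives an efficient ordinary policy of value at least $(1-O(\epsilon))V$. Its value is also at most $C$. Together with Part B, this proves both assertions of Theorem 1. ∎

## V. Proof of Theorem 2

Fix a policy that supports $y$. For each packet of the periodic pattern, average the delivery probabilities of its first $k$ copies. Choose a subsequence of $k$ along which all these averages converge. Denote the limits by $z_j$, extended periodically. Over one period, the $z_j$ of client $i$ sum to at least $Py_i$.

Consider any finite set of packets, with any weights. We may restrict the policy to a translate of this set by a multiple of $P$. Averaging over the translates shows that the optimal value for the set is at least $\sum_jw_jz_j$.

Let $F$ be the least prime that is at least $\Delta/\epsilon$ and does not divide $P$. At most $\log_2P$ primes divide $P$, so $F$ is polynomially bounded. Divide time into frames of $F$ slots, and ignore packets whose windows cross a frame boundary.

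Let $Z_i(k)$ be the sum of $z_j$ over the remaining packets of client $i$ in frame $k$. In $P$ consecutive frames, each packet of the pattern is released exactly once at each of the $F$ positions in a frame. Thus, over any $P$ consecutive frames,

$$\sum_kZ_i(k)\ge(F-\Delta)Py_i\ge(1-\epsilon)FPy_i.\tag{4}$$

Let $D_i(k)$ count the deliveries to client $i$ in frame $k$. Starting from zero, maintain the debts

$$Q_i(k+1)=\big(Q_i(k)+(1-\epsilon)^2Fy_i-D_i(k)\big)^+.$$

In frame $k$, run the policy of Theorem 1 with weight $Q_i(k)$ on the packets of client $i$, omitting packets of weight zero. Then, for some $B$ independent of $k$,

$$\mathbb E\big[\|Q(k+1)\|^2-\|Q(k)\|^2\mid\text{past}\big]\le B+2(1-\epsilon)\sum_iQ_i(k)\big((1-\epsilon)Fy_i-Z_i(k)\big).$$

Sum this over $P$ consecutive frames. The debts change by a bounded amount during these frames, so (4) bounds the expected increase of $\|Q\|^2$ by a number independent of $k$. Hence $\mathbb E\|Q(k)\|^2$ grows at most linearly, and $\mathbb EQ_i(k)/k\to0$.

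Client $i$ receives at least $k(1-\epsilon)^2Fy_i-Q_i(k+1)$ packets in the first $k$ frames. Its timely throughput is therefore at least $(1-\epsilon)^2y_i$. Rescaling $\epsilon$ completes the proof. ∎

## VI. Extensions

### A. Multi-Hop Networks

Let the $N$ links be the arcs of a directed graph, with $\mathcal A$ arbitrary as before. Each packet has a source and a destination. It may be attempted on an arc leaving its current node, and a success moves it across that arc. It earns its weight if it reaches its destination within its window, in at most $H$ hops. Routing is part of the policy. Since $p_{ej}$ depends on $j$, one terminal node can represent arbitrarily many clients.

**Theorem 3.** *Fix $N$, $H$, $p_0>0$, and $\epsilon>0$, and suppose that every $p_{ej}$ lies in $\{0\}\cup[p_0,1]$. A policy of value at least $(1-\epsilon)C$ can be computed and executed in polynomial time. The conclusion of Theorem 2 also holds.*

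The proof is in Appendix F. Unlike Theorem 1, this result uses a lower bound on the nonzero success probabilities.

### B. Arbitrarily Many AP's in the Plane

Let AP's and clients be points in the plane, with one link per AP and at most $\nu$ AP's in any unit square. An AP reaches only clients within distance $1$. Interference is given by a conflict graph that joins only AP's within distance $1$.

**Corollary 1.** *For fixed $\nu$ and $\epsilon$, Theorems 1 and 2 hold in this model with no bound on the number of AP's.*

*Proof.* For $k=0,\dots,1/\epsilon-1$, draw horizontal and vertical lines at the coordinates congruent to $5k$ modulo $5/\epsilon$. Delete the clients within distance $2$ of a line. Each client is deleted for at most two values of $k$, so some $k$ loses at most $2\epsilon C$.

The remaining clients use only AP's at distance more than $1$ from the lines. The squares therefore do not interact, and each contains at most $25\nu/\epsilon^2$ AP's. Apply Theorem 1 in every square, and choose the $k$ with the largest total estimate. The proof of Theorem 2 applies unchanged. ∎

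## VII. Conclusion

For a fixed number of AP's and known independent arrivals, timely throughput capacity can be approached in polynomial time, whatever the deadlines and erasure probabilities. The same holds in fixed multi-hop networks whose usable links are not arbitrarily weak. We leave open whether that last assumption can be removed, whether a fully polynomial scheme exists, and whether the results extend to arrivals that are correlated over time.

## Appendix A: Proof of Lemma 1

We start with a comparison. Suppose two instances have the same arrivals and windows, with $\rho_{ej}\ge\alpha\rho'_{ej}$ and $w_j\ge\alpha w'_j$. Then the first can simulate any policy for the second and obtain $\alpha$ times its value. Indeed, make each requested attempt with probability $\min(1,p'_{ej}/p_{ej})$, and report extra successes so that the total success probability is $p'_{ej}$. The expected value obtained is $\min(\rho_{ej},w_jp'_{ej})\ge\alpha\rho'_{ej}$.

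**Step 1: Rounding.** Round all $w_j$ and all nonzero $\rho_{ej}$ down to powers of $1+\epsilon$. This preserves $\rho_{ej}\le w_j$. By the comparison, the optimum falls by a factor of at most $1+\epsilon$, and policies transfer back without loss.

**Step 2: Weak links.** Put $\Gamma=N/\epsilon$ and $p_j^*=\max_ep_{ej}$. Forbid the *weak* attempts, those with $p_{ej}<p_j^*/\Gamma$.

To bound the loss, let each weak attempt of a policy *fire* with probability $p_{ej}/p_j^*$. If it fires, it becomes an attempt on the packet's best link. Otherwise it is reported as a failure. If some attempt fires in a slot, make the first such attempt alone and fake all the others.

Outcomes keep their law. For any attempt, the probability that another attempt fires in its slot is at most $N/\Gamma=\epsilon$. A fraction $1-\epsilon$ of the value is therefore kept.

**Step 3: Bands.** Put $u_j=\lfloor\log_{\Gamma^2}\max_e\rho_{ej}\rfloor$. Delete the packets with $u_j\equiv a\pmod{1/\epsilon}$. For some $a$ this loses at most an $\epsilon$ fraction of the optimum, and we try every $a$.

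The remaining indices form *bands* of $1/\epsilon-1$ consecutive integers. In a band starting at $u$, nonzero attempt values lie in $[\Gamma^{2u-1},\Gamma^{2u+2/\epsilon-2})$. The sum of the optima of the bands is at least their joint optimum.

Conversely, run policies for all bands together. In each slot, let the highest band that wants to transmit do so, and fake all other attempts. If that band starts at $u$, the real value is at least $\Gamma^{2u-1}$. The faked value is at most $2N\Gamma^{2u-2}=2\epsilon\Gamma^{2u-1}$. We thus keep a fraction $1/(1+2\epsilon)$ of the sum of the values.

We may therefore solve the bands separately, add their estimates, and choose the $a$ with the largest sum. After rescaling its weights, each band satisfies the first condition of normality.

**Step 4: Capping weights.** Replace $w_j$ by $\min(w_j,4L_j/\epsilon)$, keeping its class. By the comparison, policies transfer back without loss.

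For the other direction, consider a capped packet. Its success probability on a link rises from $p$ to $p'\le\epsilon/(4L_j)$. Report a real success with probability $p/p'$, and after an unreported success fake all later attempts on the packet. Given the simulated history, each reported failure hides a real success with probability at most $(p'-p)/(1-p)\le p'$. There are fewer than $4L_j$ attempts on the packet, so each is real with probability at least $1-\epsilon$. ∎

## Appendix B: Proof of Lemma 2

The arrived weight $A$ has mean at least $\mu$ and variance at most $s\,\mathbb EA$. By Chebyshev's inequality,

$$\Pr\big(A<(1-\epsilon/3)\mu\big)\le\frac{9s}{\epsilon^2\mu}.$$

Stop at the start of a slot when the requests have ended, the served value has reached $(1-\epsilon)\mu$, or fewer than $N$ packets are pending. Let $X'$ and $D$ be the served value and delivered weight at that time. Then $X'\le(1-\epsilon)\mu+Ns\le\mu$, so (2) gives

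$$\Pr(D-X'>\epsilon\mu/3)\le\frac{9s}{\epsilon^2\mu}.$$

If $X'<\min(X,(1-\epsilon)\mu)$, we stopped for lack of packets. In that case $D\ge A-Ns\ge A-\epsilon\mu/3$, so one of the two events above occurred. Their total probability is at most $\epsilon$. Hence $\mathbb EX'\ge(1-\epsilon)^2\min(X,\mu)$. ∎

## Appendix C: Proof of Lemma 3

Simulate the given policy, and consider one of the sets. Put $h=K/N$. Let $Q$ be the real buffer, and let $k$ count the past slots in which a success was reported for this set. An *outsider* is a packet that is pending in the simulation but is not in $Q$.

While $k<h$, make the requested attempts on members of $Q$. For each requested outsider, substitute the earliest-deadline member of $Q$ not otherwise used in the slot, and report its outcome. The success probabilities agree. Members of $Q$ remain pending in the simulation, and we claim that

$$\text{for every outsider, at least }K-kN\text{ members of }Q\text{ have a deadline no earlier than its own.}$$

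Since $K-kN\ge N$, the claim ensures that substitutes exist. There are three events to check.

- **Expiry.** A member counted for an outsider cannot expire before that outsider.
- **Overflow.** All $K$ remaining members have deadlines no earlier than the discarded one. They count for it, and for every outsider for which it counted.
- **A slot with a success.** At most $N$ members leave, and $k$ increases by one. A delivered substitute becomes an outsider. At least $K-kN-N$ members were unused in that slot, with $k$ taken before the increase, and none has an earlier deadline than the substitute.

Once $k=h$, fake all further attempts on the set. This loses value at most $7NL$. If $X$ is the simulated value of the attempts on the set, the expected number of reported successes is $\mathbb EX/w$. By Markov's inequality, the expected loss is at most $7NL\,\mathbb EX/(wh)\le\epsilon\,\mathbb EX$. ∎

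## Appendix D: Proof of Lemma 4

**The reserve.** Simulate the credit policy, and *reserve* each slot independently with probability $\epsilon$. In a reserved slot, fake all its attempts and declare one uniformly random link *free*. In any other slot, make its attempts and declare its deposited links free.

The simulated run keeps its law, and its attempts keep a fraction $1-\epsilon$ of their value. Given its own history, its future is independent of past reservations and of the additional randomness used below.

**Jobs.** Fix an account $g$. Let $x_e$ be $1-\epsilon$ times the expected number of its deposits of link $e$, given the history before $I_g^+$. By (b),

$$\sum_e\rho_ex_e\le\min(b_g,\mu_g).$$

Accounts with $\mu_g=0$ and links with $x_e=0$ need no action. At the start of $I_g$, each spare packet independently chooses link $e$ with probability $\rho_ex_e/\mu_g$, and otherwise chooses no link.

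The *job* $(g,e)$ attempts the packets that chose $e$, one after another. After each attempt it leaves packet $j$ with total probability $\rho_e/\min(w_j,b_g)\in[p_{ej},1]$, and always after a success.

The number $Z$ of attempts that the job needs is a sum of independent terms. Each term is either zero or geometric with mean at most $Rb_g$. Given the history before $I_g^+$,

$$\mathbb EZ=x_e,\qquad\mathbb EZ^2\le x_e^2+2Rb_gx_e\le3Rb_gx_e.$$

Truncate the job to *length* $X_{g,e}=\min(Z,\lfloor3Rb_g/\epsilon\rfloor)$. The expected length lost is at most $\epsilon\,\mathbb EZ^2/(3Rb_g)$. Therefore, under the same conditioning,

$$(1-\epsilon)x_e\le\mathbb EX_{g,e}\le x_e.\tag{5}$$

For the analysis, sample all outcomes of the job at the start of $I_g$.

Whenever link $e$ is free, give it to an unfinished job on $e$ whose interval contains the slot, preferring the shortest interval. Different jobs use different packets, so the schedule is feasible.

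**Completion of the jobs.** Fix a link $e$ and an account interval $I$ of length $L$. Condition on everything up to the start of $I$, including the lengths of the jobs with interval $I$. We show that these jobs finish with probability at least $1-\epsilon$.

Put $\beta=3R\eta/\epsilon$, and assume $\beta\le1$. For a dyadic $J\subseteq I$, let $X_J$ be the total length of the jobs on $e$ with interval $J$. Let $Y_J$ count the deposits of $e$, in unreserved slots, with accounts whose interval is $J$.

By (c), $X_J\le\beta|J|$. Also $Y_J\le7|J|$. Both are determined by the end of $J^+$, and (5) gives

$$\mathbb E[X_J-Y_J\mid\text{everything before }J^+]\le0.\tag{6}$$

Call $J$ *interior* if $J^+$ lies in $I$ and misses its first slot. Summing over the dyadic $J\subseteq I$ of length $2^{-m}L$, define

$$U_m=\sum_JX_J-\sum_{J\text{ interior}}Y_J.$$

We bound $U_m$ in two ways. First, $U_m\le\beta L$.

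Second, at most seven of these intervals are not interior, and they contribute at most $7\cdot2^{-m}L$. Split the interior intervals into seven families by their position modulo $7$. Within a family the intervals $J^+$ are disjoint. By (6), the sum of $X_J-Y_J$ over a family is bounded above by a martingale with at most $2^m$ increments, each of variance at most $(7\cdot2^{-m}L)^2$. Its positive part therefore has mean at most $7\cdot2^{-m/2}L$.

Combining the two bounds,

$$\sum_m\mathbb E\max(U_m,0)\le L\sum_{m\ge0}\min(\beta,56\cdot2^{-m/2})\le L\sqrt{56\beta}\sum_{m\ge0}2^{-m/4}\le50\sqrt\beta\,L.\tag{7}$$

This bound does not depend on the number of scales.

Let $G$ count the reserved slots of $I$ in which $e$ is free. It is binomial with parameters $L$ and $\epsilon/N$. If a job on $e$ with interval $I$ does not finish, every free use of $e$ in $I$ went to a job whose interval lies in $I$. This implies $\sum_mU_m>G$.

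We have $L\ge1/(R\eta)$, because $1/R\le b_g\le\eta L$. Compare both $G$ and $\sum_mU_m$ with $\epsilon L/(2N)$. By Chebyshev's inequality and (7), the probability of not finishing is at most

$$\frac{4N}{\epsilon L}+\frac{100N\sqrt\beta}{\epsilon}\le\frac{4NR\eta}{\epsilon}+\frac{100N}{\epsilon}\sqrt{\frac{3R\eta}{\epsilon}}.$$

This is at most $\epsilon$ for a small enough constant $\eta$.

The bound holds given the job's length. By (5), the expected number of attempts made by job $(g,e)$ is therefore at least $(1-\epsilon)^3$ times the expected number of deposits of $e$ with $g$. Attempts and deposits have the same value $\rho_e$, which proves the lemma. ∎

## Appendix E: Proof of Lemma 5

If every cell becomes full, the rejected value is at most $\sum_c(X_c-\mu_c)$.

Otherwise, the windows of the cells that never become full all contain $I$, so their union is an interval $[a,z]$. Every request in $[a,z]$ is forwarded to a cell with deadline at most $z$.

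Let $u$ be the last slot before $a$ in which a request was rejected or forwarded to a cell with deadline after $z$. Put $u=-\infty$ if there is none. Let $U$ be the set of slots $t$ with $t\le u$ or $t>z$. All rejections occur in $U$.

Let $\mathcal Q$ be the set of cells released by $u$ or having deadline after $z$. Each $c\in\mathcal Q$ receives value at least $\mu_c$ from requests in $U$:

- A cell with deadline after $z$ becomes full, and it receives no request outside $U$.
- Any other cell of $\mathcal Q$ has a window containing $u$, since $u$ precedes $I$. By the forwarding rule, it was already full at the request that defines $u$.

The rejected value is thus at most the value of the requests in $U$, minus $\sum_{c\in\mathcal Q}\mu_c$.

Shrinking moved each end of a window by less than $\gamma L$. Hence a request at a slot $t\le u-\gamma L$ or $t>z+\gamma L$ comes from an original packet whose cell is in $\mathcal Q$. The other requests in $U$ occupy at most $2\gamma L$ slots. The requests in $U$ therefore have value at most $2N\gamma L+\sum_{c\in\mathcal Q}X_c$, and the lemma follows. ∎

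## Appendix F: Proof of Theorem 3

Constants may now also depend on $H$ and $p_0$. It suffices to lose a fraction $O(H\epsilon)$.

### A. Short and Long Packets

Round the nonzero success probabilities down to powers of $1+\epsilon$. This leaves a constant number of values, all at least $p_0/2$. Policies transfer back by occasionally skipping attempts. Conversely, the rounded instance can simulate the original by reporting extra successes, after which the packet becomes imaginary. Given the simulated run, each reported success is real with probability at least $1-\epsilon$. The loss is at most a fraction $H\epsilon$.

Take constants $1=\ell_0<\ell_1<\dots<\ell_{1/\epsilon}$, each sufficiently large in terms of its predecessor. For some $k$, the packets with $\ell_k<|W_j|\le\ell_{k+1}$ carry at most an $\epsilon$ fraction of the optimal value. Delete them. Call the remaining packets *short* if $|W_j|\le\ell_k$, and *long* otherwise.

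Divide time into frames of $F=\ell_k/\epsilon$ slots, and delete the short packets that cross a frame boundary. For some offset this loses at most another $\epsilon$ fraction. We try every $k$ and every offset, and keep the choice that maximizes the linear program below.

### B. A Linear Program

For each frame, consider the MDP of its short packets, in which every active link either carries a short packet or is *offered* to the long packets.

A *type* specifies a window, a source, a destination, and rounded success probabilities. Each frame has a constant number of types. We claim that it suffices to keep the $NF$ heaviest arrivals of each type.

Packets of one type are released together, so rank the arrivals by decreasing weight. When a policy first attempts the packet of rank $r$, replace it permanently by the unused packet of largest rank at most $\min(r,NF)$.

Suppose no replacement exists, and let $v$ be maximal such that ranks $1,\dots,v$ are all used. Then $v<NF$, since a frame has at most $NF$ attempts. Rank $v+1$ is unused, so the $v$ packets mapped to these ranks had rank at most $v$. So does the current packet, which is a contradiction. The replacement preserves the offers and does not decrease the value.

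Each frame's MDP therefore has polynomial size. We use the standard fact that the state–action probabilities of all policies in a finite-horizon MDP are exactly the nonnegative solutions of its flow-conservation equations, and that each solution is realized by a randomized Markov policy [13]. The value of the short packets, and the probability $y_{et}$ that link $e$ is offered in slot $t$, are linear in these variables.

An *itinerary* of a long packet $j$ is a sequence $\omega=((e_1,t_1),\dots,(e_h,t_h))$, with $h\le H$ and $t_1<\dots<t_h$ in $W_j$. Its arcs must have positive success probability and lead from the source to the destination. There are polynomially many itineraries.

Maximize the value of the short packets plus $\sum_{j,\omega}w_jx_{j\omega}$, subject to the frame equations, $x\ge0$, and

$$\sum_\omega x_{j\omega}\le q_j\quad\text{for all }j,\qquad\sum_j\sum_{\omega\ni(e,t)}\frac{x_{j\omega}}{p_{ej}}\le y_{et}\quad\text{for all }e,t.\tag{8}$$

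Every policy gives a feasible solution of at least its own value. To see this, let $x_{j\omega}$ be the probability that $j$ is delivered with successes exactly at $\omega$, and count a link as offered when it carries a long packet. The second constraint holds because the probability of a success of $j$ at $(e,t)$ is $p_{ej}$ times the probability of that attempt.

### C. Rounding

Run the frame policies of an optimal solution independently. Reserve each slot with probability $\epsilon$. In a reserved slot, fake the short attempts and offer only one uniformly random link. A short packet with a faked success becomes imaginary. The short packets keep a fraction $1-H\epsilon$ of their value.

Each arriving long packet chooses itinerary $\omega$ with probability $(1-\epsilon)x_{j\omega}/q_j$, and is otherwise dropped. We give its hops disjoint, ordered intervals $J_i\subseteq W_j$ as follows. Put

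$$a=\frac{8N}{\epsilon},\qquad m=\Big\lfloor\frac{|W_j|}{8(H+1)a^H}\Big\rfloor.$$

The times $t_i$ leave a gap in $W_j$ of at least $(|W_j|-H)/(H+1)\ge4ma^H$ slots. For a hop $i$ before this gap, let $J_i$ have length $ma^i$. Start it at $t_i$ or just after $J_{i-1}$, whichever is later. Its start exceeds $t_i$ by at most $2ma^{i-1}$. Use the mirror-image construction for the hops after the gap, beginning with the last hop.

Each side extends at most $2ma^H$ slots into the gap, so the intervals fit. Moreover,

$$|J_i|\ge m,\qquad\operatorname{dist}(t_i,J_i)\le\frac{\epsilon}{4N}|J_i|.\tag{9}$$

Each hop becomes a job on its link, with window $J_i$, that is attempted until it succeeds or its window ends. If an earlier hop failed, its attempts are faked. Job sizes are thus independent geometric variables with means $1/p_{ej}$. Each link uses its offered slots for its jobs in earliest-deadline order.

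Condition on one packet's arrival and itinerary, and suppose that one of its jobs, on link $e$, misses its deadline $d$. Take the longest interval $J$ ending at $d$ in which every offered slot serves a job with deadline at most $d$. This interval contains the job's window. By maximality, all jobs served in it were released in it. Hence the *demand* of $J$, the total size of the jobs with windows inside $J$, exceeds its *supply*, the number of offered slots.

For a fixed $J$, (8) and (9) give

$$\mathbb E[\text{demand}]\le(1-\epsilon)\sum_{t\in J}y_{et}+\frac{\epsilon|J|}{2N}+\frac{2H}{p_0},\qquad \mathbb E[\text{supply}]=(1-\epsilon)\sum_{t\in J}y_{et}+\frac{\epsilon|J|}{N}.$$

The term $2H/p_0$ accounts for the conditioning. For large $|J|$, the means differ by at least $\epsilon|J|/(4N)$, and both are at most $|J|$.

Demand and supply are sums of independent nonnegative variables $\xi$, one per packet and one per frame respectively. Given its itinerary, a packet contributes a sum of at most $H$ geometric variables with parameters at least $p_0/2$. A frame contributes at most $F$. Thus $\mathbb E[\xi^2e^{\theta_0\xi}]\le B\,\mathbb E\xi$, where $\theta_0,B>0$ depend only on $H,p_0,F$. It follows that

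$$\mathbb Ee^{\theta\xi}\le\exp\big((\theta+B\theta^2)\,\mathbb E\xi\big)\qquad\text{for }|\theta|\le\theta_0.$$

By the Chernoff bound, demand exceeds supply with probability at most $2e^{-c'|J|}$, where $c'>0$ does not depend on $\ell_{k+1}$.

Sum this over the intervals $J$ that end at $d$ and have length at least $m$. For sufficiently large $\ell_{k+1}$, the job fails with probability at most $\epsilon$. A packet that chose an itinerary is therefore delivered with probability at least $1-H\epsilon$.

The policy thus attains a fraction $1-O(H\epsilon)$ of the optimum of the linear program, and hence of $C$. Section V uses the approximation scheme only as a subroutine, so the statement about the capacity region follows as well. ∎

## References

[1] I-H. Hou, V. Borkar, and P. R. Kumar, "A theory of QoS for wireless," *Proc. IEEE INFOCOM*, 2009.

[2] S. Lashgari and A. S. Avestimehr, "Timely throughput of heterogeneous wireless networks: Fundamental limits and algorithms," arXiv:1201.5173.

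[3] L. Deng, C.-C. Wang, M. Chen, and S. Zhao, "Timely wireless flows with general traffic patterns: Capacity region and scheduling algorithms," *IEEE/ACM Trans. Networking*, 2017.

[4] X. Kang, W. Wang, J. J. Jaramillo, and L. Ying, "On the performance of largest-deficit-first for scheduling real-time traffic in wireless networks," *IEEE/ACM Trans. Networking*, 2016.

[5] C. Tsanikidis and J. Ghaderi, "On the power of randomization for scheduling real-time traffic in wireless networks," arXiv:2001.05146.

[6] C. Tsanikidis and J. Ghaderi, "Randomized scheduling of real-time traffic in wireless networks over fading channels," arXiv:2101.04815.

[7] R. Singh and P. R. Kumar, "Throughput optimal decentralized scheduling of multi-hop networks with end-to-end deadline constraints: Unreliable links," arXiv:1606.01608.

[8] C. Tsanikidis and J. Ghaderi, "Near-optimal packet scheduling in multihop networks with end-to-end deadline constraints," arXiv:2310.19077.

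[9] C. Papadimitriou, T. Pollner, A. Saberi, and D. Wajc, "Online stochastic max-weight bipartite matching: Beyond prophet inequalities," *Proc. ACM EC*, 2021.

[10] A. Bhalgat, A. Goel, and S. Khanna, "Improved approximation results for stochastic knapsack problems," *Proc. ACM-SIAM SODA*, 2011.

[11] N. Anari, R. Niazadeh, A. Saberi, and A. Shameli, "Nearly optimal pricing algorithms for production constrained and laminar Bayesian selection," *Proc. ACM EC*, 2019.

[12] D. S. Hochbaum and W. Maass, "Approximation schemes for covering and packing problems in image processing and VLSI," *J. ACM*, 1985.

[13] E. Altman, *Constrained Markov Decision Processes*. Chapman & Hall/CRC, 1999.
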